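\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bbm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbbm{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Partially semiclassical limits for all exponents]{Partially semiclassical limits for all exponents and without integrability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}


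\begin{abstract}
We find the eigenvalue asymptotics of Schr\"odinger operators whose potential is nonnegative, measurable and separately homogeneous in any number of groups of variables, with arbitrary positive degrees. This extends a theorem of Carlen, Frank and Larson, who treated two groups, noncritical degrees and locally integrable potentials. Without local integrability their formula can fail, and we give the correct one. Our result also covers sums of potentials that are homogeneous under any given group of coordinate dilations. The growth rate and the variables that become semiclassical are read off from a linear program.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Separately homogeneous potentials}

A Schr\"odinger operator
$$
H=-\Delta+V \qquad\text{in}\ L^2(\R^d)
$$
can have discrete spectrum even though the phase space volume in Weyl's law is infinite. The number $N(\lambda,H)$ of its eigenvalues below $\lambda$ is then often described by a \emph{partially semiclassical limit}, in which only some of the variables become classical. Using a Jensen inequality for partial traces, Carlen, Frank and Larson \cite[Theorem~3]{CFL} proved the following result of this kind. Let $0\leq V\in L^1_{\rm loc}(\R^m\times\R^n)$ be homogeneous of degree $\alpha>0$ in $x\in\R^m$ and of degree $\beta>0$ in $y\in\R^n$, and let $m/\alpha>n/\beta$. Then
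\begin{equation}\label{eq:cfl}
\lim_{\lambda\to\infty}\lambda^{-\kappa}N(\lambda,H)=\frac{\Gamma(q+1)}{(4\pi)^{\frac m2}\,\Gamma(\kappa+1)\,m}\int_{\Sph^{m-1}}\Tr\Bigl((-\Delta_y+V(\omega,y))^{-q}\Bigr)\,d\omega\,,
\end{equation}
where $q=\frac{m(\beta+2)}{2\alpha}$ and $\kappa=\frac m2+q$.

This theorem has three restrictions: the critical case $m/\alpha=n/\beta$ is excluded, there are only two groups of variables, and $V$ is locally integrable. The purpose of the present paper is to remove all three.

We begin with the first two. Let $V$ be separately homogeneous, with positive degrees, in any number of groups of variables. We call $x^{(1)},\ldots,x^{(r)}$ the groups for which the ratio of dimension to degree is largest, and we merge the others, if there are any, into one variable $y$. This always leads to the following situation.

\begin{theorem}\label{explicit}
Let $r,m_1,\ldots,m_r\geq1$ be integers and $\alpha_1,\ldots,\alpha_r>0$ with $m_j/\alpha_j=p$ for all $j$. Let either $n\geq1$, $\beta>0$ and $n/\beta<p$, or $n=\beta=0$. Let $0\leq V\in L^1_{\rm loc}(\R^{m_1}\times\cdots\times\R^{m_r}\times\R^n)$ be homogeneous of degree $\alpha_j$ in $x^{(j)}\in\R^{m_j}$ for each $j$ and of degree $\beta$ in $y\in\R^n$. Put
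$$
m=m_1+\cdots+m_r\,,\qquad q=\tfrac{p(\beta+2)}2\,,\qquad\kappa=\tfrac m2+q\,,\qquad\Sigma=\Sph^{m_1-1}\times\cdots\times\Sph^{m_r-1}
$$
and $K_\omega=-\Delta_y+V(\omega,y)$. Then, as an identity in $[0,\infty]$,
$$
\lim_{\lambda\to\infty}\frac{N(\lambda,H)}{\lambda^\kappa(\ln\lambda)^{r-1}}=\frac{\kappa^{r-1}}{(r-1)!}\,\frac{\Gamma(q+1)}{(4\pi)^{\frac m2}\,\Gamma(\kappa+1)\,m_1\cdots m_r}\int_\Sigma\Tr K_\omega^{-q}\,d\omega\,.
$$
\end{theorem}

If $n=0$, then $\Tr K_\omega^{-q}$ means $V(\omega)^{-p}$. The case $r=1$ consists of Theorems 2 and 3 of \cite{CFL}, and the critical case left out there is $r=2$, $n=0$. When $r\geq 2$ and $n\geq1$, a logarithm and quantum variables occur together. For instance, for $V=|x_1x_2|\,y^2$ in $\R^3$ we obtain $N(\lambda,H)\sim\frac\pi8\lambda^3\ln\lambda$.

The third restriction is of a different nature. We shall see in Remark \ref{counter} that \eqref{eq:cfl} is false for some potentials that lie in $L^s_{\rm loc}$ for all $s<1$. The limit exists nevertheless, and the formula becomes correct once the operators $K_\omega$ are given the right domains. This is part of our general theorem.

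\subsection{General dilation symmetries}

For a measurable $V:\R^d\to[0,\infty]$ we define $H$ through the closed form
$$
\fh[u]=\int_{\R^d}\bigl(|\nabla u|^2+V|u|^2\bigr)\,dz\,,\qquad\cQ=\{u\in H^1(\R^d):\ \fh[u]<\infty\}\,.
$$
Form domains need not be dense in this paper. The operator $A$ of a closed nonnegative form acts in the closure of the form domain, and if $f$ vanishes at infinity, $f(A)$ is extended by zero to the orthogonal complement. We write $N(\lambda,A)=\Tr\1_{[0,\lambda)}(A)$.

For $a\in\R^d$ and $\lambda>0$ let $\lambda^az=(\lambda^{a_1}z_1,\ldots,\lambda^{a_d}z_d)$. We fix a linear subspace $L\subset\R^d$ and linear functionals $\ell_1,\ldots,\ell_M$ on $L$, and we consider $V=V_1+\cdots+V_M$ with measurable $V_i:\R^d\to[0,\infty]$ satisfying
\begin{equation}\label{eq:hom}
V_i(\lambda^az)=\lambda^{\ell_i(a)}V_i(z)\qquad\text{for all}\ a\in L,\ \lambda>0\ \text{and a.e.}\ z\,.
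\end{equation}
The relevant linear program is to maximize $\sigma(a)=\sum_{j=1}^d(a_j+\frac12)$ over
$$
\cP=\bigl\{a\in L:\ a_j\geq-\tfrac12\ \text{for all}\ j,\ \ \ell_i(a)\leq1\ \text{for all}\ i\bigr\}\,.
$$
Note that $0\in\cP$. We assume that $\cP$ is bounded. Unless $\cQ=\{0\}$, this is necessary for the spectrum to be discrete; see Section \ref{sec:finite}. We set
$$
\kappa=\max_\cP\sigma\geq\tfrac d2\,,\qquad\cF=\{a\in\cP:\ \sigma(a)=\kappa\}\,,\qquad\nu=\dim\cF\,.
$$
The face $\cF$ determines the limiting problem in three steps.

First, we call $z_j$ a quantum variable if $a_j=-\frac12$ throughout $\cF$. After renumbering, $z=(x,y)\in\R^m\times\R^n$, where $y$ collects the quantum variables and $m\geq1$. We write $\lambda^ax$ for $(\lambda^{a_j}x_j)_{j\leq m}$. We call $V_i$ a leading term if $\ell_i=1$ throughout $\cF$, and we let $V_0$ be the sum of the leading terms.

Second, we choose a sequence $(u_k)$ that is dense in $\cQ$ in the form norm. For a.e.~$x$ the slices $u_k(x,\cdot)$ belong to the space of all $v\in H^1(\R^n)$ for which
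$$
\fk_x[v]=\int_{\R^n}\bigl(|\nabla v|^2+V_0(x,y)|v|^2\bigr)\,dy
$$
is finite. Let $\cQ_x$ be their closed linear span in the norm $(\fk_x[v]+\|v\|^2)^{\frac12}$, and let $K_x$ be the operator of the form $\fk_x$ on $\cQ_x$. (For $n=0$ we read $H^1(\R^0)=L^2(\R^0)=\mathbb C$.) By Lemma \ref{fibres}, $K_x$ does not depend on $(u_k)$ up to null sets, and it is the usual operator $-\Delta_y+V_0(x,y)$ if $V\in L^1_{\rm loc}$.

Third, let $\cA$ be the affine hull of $\cF$ and $E$ the linear space parallel to it. Both carry the Lebesgue measure for which $\cF$ has measure one (a unit point mass if $\nu=0$). Choose a bounded Borel function $\chi\geq0$ on $\R^m$ with
\begin{equation}\label{eq:chi}
\int_E\chi(e^bx)\,db=1\qquad\text{for a.e.}\ x\,,
\end{equation}
and put
$$
\cC=\iint_{\R^m\times\R^m}N(1,|\xi|^2+K_x)\,\chi(x)\,\frac{dx\,d\xi}{(2\pi)^m}\in[0,\infty]\,.
$$
This is a phase space integral over the orbits of the dilations $e^b$, $b\in E$. We show in Section \ref{sec:fibres} that $\chi$ exists, that $\cC$ does not depend on it, and that $\cC>0$ unless $\cQ=\{0\}$. Our main result is the following.

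\begin{theorem}\label{main}
Let $V=V_1+\cdots+V_M$ satisfy \eqref{eq:hom} and let $\cP$ be bounded. Assume that $V_i>0$ a.e.\ for each $i$ for which $\ell_i$ is not constant on $\cF$. Then
$$
\lim_{\lambda\to\infty}\frac{N(\lambda,H)}{\lambda^\kappa(\ln\lambda)^\nu}=\cC\,.
$$
\end{theorem}

The positivity assumption is void for a separately homogeneous potential with positive degrees, so in that case nothing but measurability is required. For sums it cannot be omitted, since one could shrink $\cF$ without changing $H$ by adding a term that vanishes identically. The choice $V=\infty\cdot\1_{\R^d\setminus\Omega}$, $\ell_1=0$, is allowed and covers Dirichlet problems on sets such as $\Omega=\{|z_1z_2|<1\}$.

If $\cC=\infty$, the theorem gives only a lower bound on the order of growth, as do the theorems in \cite{CFL}. For sums of monomials this never happens.

\begin{theorem}\label{finite}
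Split $z=(z^{(1)},\ldots,z^{(k)})$ into groups of variables, let $L$ consist of the vectors that are constant on each group, and let
$$
V_i(z)=F_i\Bigl(\tfrac{z^{(1)}}{|z^{(1)}|},\ldots,\tfrac{z^{(k)}}{|z^{(k)}|}\Bigr)\prod_{l=1}^k|z^{(l)}|^{\alpha_{il}}
$$
with $\alpha_{il}\in\R$ and measurable $F_i$ satisfying $\inf F_i>0$. Assume that $\cQ\neq\{0\}$. Then $H$ has discrete spectrum if and only if $\cP$ is bounded, and in this case $N(\lambda,H)\sim\cC\lambda^\kappa(\ln\lambda)^\nu$ with $0<\cC<\infty$.
\end{theorem}

Let us relate these results to earlier work. Robert \cite{Ro} and Simon \cite{Si} found nonclassical asymptotics in two dimensions, the latter for $|x|^\alpha|y|^\beta$ with all $\alpha,\beta>0$ and for the corresponding Dirichlet problems. Solomyak \cite{So} treated two groups of variables, including the critical case, under continuity and nonvanishing assumptions; see the discussion in \cite{CFL}, and also \cite{ArNu}. Camus and Rautenberg \cite{CaRa} considered $\prod_j|z_j|^{\alpha_j}$ and the related domains when the exponents are all different or all equal. For quasi-homogeneous polynomials, Boyarchenko and Levendorskii \cite{BoLe} conjectured general formulas and proved them in many cases, and for smooth degenerate potentials one also has remainder estimates \cite{Iv}. Particular instances of Theorem \ref{finite} are contained in these works. As far as we know, for $r\geq2$ Theorem \ref{explicit} is new in this generality, and no version of \eqref{eq:cfl} was available for general measurable potentials. The Jensen inequality of \cite{CFL} has been extended to von Neumann algebras in \cite{RaTu}; see also \cite{FaHeHu}. We neither use nor sharpen that inequality here.

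Like \cite{Si,CFL}, we work with the heat trace.

\begin{theorem}\label{mainheat}
Under the assumptions of Theorem \ref{main},
$$
\lim_{\lambda\to\infty}\frac{\Tr e^{-H/\lambda}}{\lambda^\kappa(\ln\lambda)^\nu}=\Gamma(\kappa+1)\,\cC\,.
$$
\end{theorem}

For $\cC<\infty$ this implies Theorem \ref{main} by Karamata's Tauberian theorem \cite[Theorem~1.7.1]{BGT}. For $\cC=\infty$ we obtain Theorem \ref{main} directly from the lower bound \eqref{eq:lower}.

The upper bound rests on Simon's sliced Golden--Thompson inequality \cite{Si}, but for $\nu\geq1$ that inequality alone gives $+\infty$. Removing neighborhoods of the coordinate hyperplanes is not enough either. Indeed, in Theorem \ref{explicit} with $r=2$, $n=0$, the integral of $e^{-V/\lambda}$ over $\{|x^{(1)}|,|x^{(2)}|\geq\lambda^{-\frac12}\}$ diverges unless $V^{-p}\ln_+(1/V)\in L^1(\Sigma)$. The main new point is that finiteness of $\cC$ by itself forces $H$ to dominate a power of the variables that parametrize the orbits (Lemma \ref{confine}). For explicit potentials, bounds of this type go back to Simon's zero point oscillation argument \cite{SiAP}.

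The lower bound uses coherent states, following \cite{Be,Li,CFL}. Our states may have infinite energy, in which case Jensen's inequality gives nothing. We use strong resolvent convergence instead, obtained by a standard argument for convergence of forms (compare \cite{Mo}). The domains $\cQ_x$ arise as in Simon's theorem on decreasing sequences of forms \cite{SiF}.

%%%%%%%%%%%%%%%%%%%%%%%

\section{The operators $K_x$}\label{sec:fibres}

In this section and the next we assume the hypotheses of Theorem \ref{main}. All functions are taken to be Borel, and $\infty\cdot0=0$. The letters $c,C$ denote positive constants that may change from line to line.

For $a\in L$ the unitary operator $(U_{\lambda,a}u)(z)=\lambda^{\frac12\sum_ja_j}u(\lambda^az)$ maps $\cQ$ onto itself, and
\begin{equation}\label{eq:scaling}
\lambda^{-1}\fh[U_{\lambda,a}^{-1}u]=\sum_{j=1}^d\lambda^{-2a_j-1}\|\partial_ju\|^2+\sum_{i=1}^M\lambda^{\ell_i(a)-1}\int_{\R^d}V_i|u|^2\,dz\,.
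\end{equation}
If $a\in\cA$, then
\begin{equation}\label{eq:onA}
\lambda^az=(\lambda^ax,\lambda^{-\frac12}y)\,,\qquad V_0(\lambda^az)=\lambda V_0(z)\,,\qquad\sum_{j\leq m}(a_j+\tfrac12)=\kappa\,.
\end{equation}
In particular, $E\subset\R^m\times\{0\}$ and the dilations $e^b$, $b\in E$, preserve Lebesgue measure. Also, $\cF=\cA\cap\cP$.

Let $K$ be the operator of the form $\fk[u]=\int\fk_x[u(x,\cdot)]\,dx$, whose domain $\cQ(K)$ consists of all $u\in L^2(\R^d)$ with $u(x,\cdot)\in\cQ_x$ for a.e.~$x$ and $\fk[u]<\infty$. This form is closed, because a Cauchy sequence has a subsequence whose slices converge in $\cQ_x$ for a.e.~$x$.

\begin{lemma}\label{fibres}
\begin{enumerate}
\item[(a)] $\cQ\subset\cQ(K)$. Up to null sets, $\cQ_x$ does not depend on $(u_k)$.
\item[(b)] The map $x\mapsto(K_x+1)^{-1}$ is measurable, $f(K)=\int^\oplus f(K_x)\,dx$ for continuous $f$ vanishing at infinity, and $\cQ$ is dense in $\cQ(K)$.
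\item[(c)] Given $a\in\cA$ and $\lambda>0$, the operator $K_{\lambda^ax}$ is unitarily equivalent to $\lambda K_x$ for a.e.~$x$.
\item[(d)] If $V\in L^1_{\rm loc}(\R^d)$, then $\cQ_x=\{v\in H^1(\R^n):\fk_x[v]<\infty\}$ for a.e.~$x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $u\in\cQ$, choose indices $k_l$ with $\sum_l(\fh[u_{k_l}-u]+\|u_{k_l}-u\|^2)<\infty$. By Fubini's theorem, $u_{k_l}(x,\cdot)\to u(x,\cdot)$ in the form norm of $\fk_x$ for a.e.~$x$. This proves the inclusion. Applying it to the members of a second dense sequence gives the independence.

(b) Apply the Gram--Schmidt procedure for $\fk_x+1$ to the $u_k(x,\cdot)$, putting $e_k(x)=0$ in case of linear dependence. The resulting vectors $e_k(x)$ are measurable in $x$, and $(K_x+1)^{-1}=\sum_k|e_k(x)\rangle\langle e_k(x)|$ strongly. For $g\in L^2(\R^d)$ the function $w(x,\cdot)=(K_x+1)^{-1}g(x,\cdot)$ lies in $\cQ(K)$ and satisfies $(\fk+1)[v,w]=\langle v|g\rangle$ for all $v\in\cQ(K)$. Hence $(K+1)^{-1}$ is the direct integral of the $(K_x+1)^{-1}$, and the formula for $f(K)$ follows.

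Now let $w\in\cQ(K)$ be orthogonal to $\cQ$ with respect to $\fk+1$. Since $e^{i\xi\cdot x}u_k\in\cQ$ for all $\xi\in\R^m$, the integrable function $x\mapsto(\fk_x+1)[u_k(x,\cdot),w(x,\cdot)]$ has zero Fourier transform. Thus, for a.e.~$x$, the vector $w(x,\cdot)\in\cQ_x$ is orthogonal to all $u_k(x,\cdot)$, and so $w=0$.

(c) The sequence $(U_{\lambda,a}u_k)$ is also dense in $\cQ$. By (a), the unitary map $v\mapsto\lambda^{-\frac n4}v(\lambda^{-\frac12}\,\cdot)$ therefore takes $\cQ_{\lambda^ax}$ onto $\cQ_x$ for a.e.~$x$. By \eqref{eq:onA} it takes $\fk_{\lambda^ax}$ to $\lambda\fk_x$.

(d) For a.e.~$x$ we have $V(x,\cdot)\in L^1_{\rm loc}(\R^n)$. Since $\cQ\supset C_c^\infty(\R^d)$, part (a) shows that, for a.e.~$x$, the space $\cQ_x$ contains any prescribed countable subset of $C_c^\infty(\R^n)$. Approximating in $C^1$ with supports in a fixed compact set, we get $C_c^\infty(\R^n)\subset\cQ_x$. This is a form core for nonnegative, locally integrable potentials \cite[Proposition~4.1]{FLW}.
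\end{proof}

Next we discuss integration over the orbits of $E$. We fix a set $J\subset\{1,\ldots,m\}$ of $\nu$ indices such that $(b_j)_{j\in J}$ are coordinates on $E$. A suitable multiple of $\prod_{j\in J}\1(1\leq|x_j|\leq e)$ then satisfies \eqref{eq:chi}.

We call a function $\Phi\geq0$ on $\R^m$ \emph{invariant} if, for each $b\in E$, one has $\Phi(e^bx)=\Phi(x)$ for a.e.~$x$. By Lemma \ref{fibres}(c), every function of the eigenvalue distribution of $K_x$ is invariant. For invariant $\Phi$ and any $w\geq0$,
\begin{equation}\label{eq:average}
\int_{\R^m}\Phi\,w\,dx=\int_{\R^m}\Phi\,\overline w\,\chi\,dx\,,\qquad\text{where}\quad\overline w(x)=\int_Ew(e^bx)\,db\,.
\end{equation}
To see this, insert \eqref{eq:chi} on the left and substitute $x\to e^{-b}x$, $b\to-b$. In particular, $\cC$ is independent of $\chi$.

For $a\in\cA$ and $\Lambda>0$ the function $\chi(\Lambda^a\,\cdot)$ again satisfies \eqref{eq:chi}. The substitution $(x,\xi)\to(\Lambda^ax,\Lambda^{\frac12}\xi)$, whose Jacobian is $\Lambda^\kappa$, therefore gives
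$$
\iint_{\R^m\times\R^m}N(\Lambda,|\xi|^2+K_x)\,\chi(x)\,\frac{dx\,d\xi}{(2\pi)^m}=\cC\Lambda^\kappa\,.
$$
We integrate against $se^{-s\Lambda}\,d\Lambda$ and obtain, with $Z_s(x)=\Tr e^{-sK_x}$,
\begin{equation}\label{eq:Z}
(4\pi s)^{-\frac m2}\int_{\R^m}Z_s\,\chi\,dx=\Gamma(\kappa+1)\,\cC\,s^{-\kappa}\qquad\text{for all}\ s>0\,.
\end{equation}
If $\cQ\neq\{0\}$, then $Z_1>0$ on a set of positive measure, and \eqref{eq:average} with $w=1$ shows that $\cC>0$.

We end this section by recording Simon's sliced Golden--Thompson inequality \cite{Si} for forms that need not be densely defined.

\begin{lemma}\label{gt}
Let $B=\int^\oplus_{\R^m}B_x\,dx$ be a direct integral of nonnegative operators in $L^2(\R^n)$, not necessarily densely defined, and let $s>0$. Then the form sum satisfies
$$
\Tr e^{-(-s\Delta_x+B)}\leq(4\pi s)^{-\frac m2}\int_{\R^m}\Tr e^{-B_x}\,dx\,.
$$
\end{lemma}

\begin{proof}
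Let $T=-s\Delta_x$. On the orthogonal complement of the form domain of $B$ choose a selfadjoint operator $B'\geq0$ with $\Tr e^{-B'}\leq\epsilon$, and set $\hat B=B\oplus B'$. Kato's product formula \cite{Ka} states that $(e^{-\hat B/N}e^{-T/N})^N\to e^{-(T+\hat B)}$ strongly for any two nonnegative selfadjoint operators, where the limit is extended by zero as above. Since $e^{-T/2N}\to1$ strongly, the symmetrized products have the same limit. The Araki--Lieb--Thirring inequality \cite{Ar} gives
$$
\Tr\bigl(e^{-T/2N}e^{-\hat B/N}e^{-T/2N}\bigr)^N\leq\Tr e^{-T/2}e^{-\hat B}e^{-T/2}\leq\|e^{-B/2}e^{-T/2}\|_{\rm HS}^2+\epsilon\,.
$$
By Fatou's lemma the right side bounds $\Tr e^{-(T+\hat B)}$, which is at least $\Tr e^{-(T+B)}$ by the min-max principle. Computing the Hilbert--Schmidt norm from the heat kernel and letting $\epsilon\to0$ gives the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%

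\section{Partially semiclassical limit: Proof of Theorems \ref{main} and \ref{mainheat}}

For the \emph{upper bound} we may assume that $\cC<\infty$. We shall use a small fraction of $H$ to create a potential that confines $x$. The key step is the following lemma, in which the inequality is meant in the sense of forms on $\cQ$.

\begin{lemma}\label{confine}
If $\cC<\infty$, then there is a $\theta>0$ such that $\sum_{j\in J}|x_j|^\theta\leq C(H+1)$.
\end{lemma}

\begin{proof}
We may assume that $\nu\geq1$. Then $m\geq2$, because $\sum_jb_j=0$ on $E$. Put
$$
\theta=\min\Bigl\{\frac1{2\kappa},\frac1{2\nu m}\Bigr\}\,,\qquad\mu_0(x)=\inf\spec K_x\in[0,\infty]\,,\qquad S_\Lambda=\{x:\ \mu_0(x)\leq\Lambda\}\,.
$$
The function $\1_{S_\Lambda}$ is invariant and at most $eZ_{1/\Lambda}$. Hence \eqref{eq:Z} gives $\int_{S_\Lambda}\chi\,dx\leq C\Lambda^\kappa$ for $\Lambda\geq1$.

Let $D=\prod_{j\leq m}D_j$ be a unit cube with integer vertices, and let $w(x)=\1_D(x)\prod_{j\in J}|x_j|$. In the coordinates $(b_j)_{j\in J}$ on $E$ we find
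$$
\overline w(x)\leq C\prod_{j\in J}\int_\R e^{b_j}|x_j|\,\1_{D_j}(e^{b_j}x_j)\,db_j\leq C\,.
$$
Therefore, by \eqref{eq:average}, with a constant independent of $D$,
\begin{equation}\label{eq:cube}
\int_{S_\Lambda\cap D}\prod_{j\in J}|x_j|\,dx\leq C\Lambda^\kappa\qquad\text{for}\ \Lambda\geq1\,.
\end{equation}

Let $R=\max_{j\in J}\sup_D|x_j|$, which is a positive integer. Suppose that $R\geq2$ and set $\tau=R^{-\frac1{2\nu}}$, $\Lambda=R^\theta$. The part of $D$ where $|x_j|<\tau$ for some $j\in J$ has measure at most $\nu\tau$. On the rest of $D$ we have $\prod_{j\in J}|x_j|\geq\frac12R\tau^{\nu-1}=\frac12R^{\frac12}\tau^{-1}$. Thus \eqref{eq:cube} yields
$$
|S_\Lambda\cap D|\leq\nu\tau+CR^{\theta\kappa-\frac12}\tau\leq C\tau\,.
$$
For $\phi\in H^1(D)$, H\"older's inequality and the embedding $H^1(D)\subset L^{\frac{2m}{m-1}}(D)$ now give
$$
R^\theta\int_D|\phi|^2\,dx\leq\int_D\mu_0|\phi|^2\,dx+CR^\theta\tau^{\frac1m}\|\phi\|_{H^1(D)}^2\leq\int_D\mu_0|\phi|^2\,dx+C\|\phi\|_{H^1(D)}^2\,.
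$$
The resulting bound is trivially true for $R=1$ as well. We sum it over all $D$, with $\phi(x)=\|u(x,\cdot)\|_{L^2(\R^n)}$ and $u\in\cQ$. This proves the lemma, since $\phi\in H^1(\R^m)$ and, by Lemma \ref{fibres}(a),
\[
\int_{\R^m}\bigl(|\nabla\phi|^2+\mu_0\phi^2\bigr)\,dx\leq\|\nabla_xu\|^2+\fk[u]\leq\fh[u]\,.\qedhere
\]
\end{proof}

Two further potentials are dominated by $H$. By the embedding $H^1(\R)\subset L^\infty(\R)$ and scaling,
\begin{equation}\label{eq:hardy}
(\lambda^{\frac12}|z_j|)^{-\frac12}\leq C(-\lambda^{-1}\partial_j^2+1)\,.
\end{equation}
Moreover, let
$$
\mu(x)=\inf_k\frac{\int_{\R^n}(|\nabla_yu_k|^2+V|u_k|^2)(x,y)\,dy}{\int_{\R^n}|u_k(x,y)|^2\,dy}\,,
$$
where indices with zero denominator are omitted and $\inf\emptyset=\infty$. The bound $\int\mu|u|^2\,dz\leq\fh[u]$ holds for $u=u_k$, and so for all $u\in\cQ$ by Fatou's lemma. Altogether, for $\lambda\geq e$,
$$
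W_\lambda(x):=\sum_{j\leq m}(\lambda^{\frac12}|x_j|)^{-\frac12}+\lambda^{-1}\sum_{j\in J}|x_j|^\theta+\lambda^{-1}\mu(x)\leq C_0(\lambda^{-1}H+1)
$$
with $C_0$ independent of $\lambda$.

Fix $0<\delta<1$ and let $\eta=\delta/C_0$. On $\cQ$ we have
$$
\lambda^{-1}H\geq(1-\delta)\lambda^{-1}(-\Delta_x+K)+\eta W_\lambda-\delta\,,
$$
so the min-max principle and Lemma \ref{gt} imply
$$
\Tr e^{-H/\lambda}\leq e^\delta\Bigl(\frac\lambda{4\pi(1-\delta)}\Bigr)^{\frac m2}\int_{\R^m}e^{-\eta W_\lambda(x)}Z_{(1-\delta)/\lambda}(x)\,dx\,.
$$
We substitute $x\to\lambda^{a^0}x$ for some $a^0\in\cF$. The Jacobian is $\lambda^{\kappa-\frac m2}$, and Lemma \ref{fibres}(c) turns $Z_{(1-\delta)/\lambda}$ into $Z_{1-\delta}$. Then we apply \eqref{eq:average} and write $b=(a-a^0)\ln\lambda$. This gives
\begin{equation}\label{eq:upper}
\frac{\Tr e^{-H/\lambda}}{\lambda^\kappa(\ln\lambda)^\nu}\leq\frac{e^\delta}{(4\pi(1-\delta))^{\frac m2}}\int_{\R^m}Z_{1-\delta}\,I_\lambda\,\chi\,dx\,,\qquad I_\lambda(x)=\int_\cA e^{-\eta W_\lambda(\lambda^ax)}\,da\,.
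\end{equation}
We claim that
\begin{enumerate}
\item[(i)] $I_\lambda(x)\leq C_\eta$ for all $\lambda\geq e$ and a.e.~$x$;
\item[(ii)] along any sequence $\lambda\to\infty$, $\limsup I_\lambda(x)\leq1$ for a.e.~$x$ with $Z_1(x)<\infty$.
\end{enumerate}
By \eqref{eq:Z}, $Z_{1-\delta}\chi$ is integrable and $Z_1<\infty$ a.e.\ where $\chi>0$. The claims and Fatou's lemma therefore bound the upper limit of \eqref{eq:upper} by $e^\delta(1-\delta)^{-\kappa}\Gamma(\kappa+1)\cC$. Letting $\delta\to0$ gives the upper bound in Theorem \ref{mainheat}.

To prove (i), we use $t_j=a_j+\ln|x_j|/\ln\lambda$, $j\in J$, as coordinates on $\cA$. Since $|\lambda^{a_j}x_j|=\lambda^{t_j}$,
$$
I_\lambda(x)\leq C\biggl(\int_\R\exp\Bigl(-\eta\lambda^{-\frac12(t+\frac12)}-\eta\lambda^{\theta t-1}\Bigr)\,dt\biggr)^\nu.
$$
The integrand is at most $1$. Outside $[-\frac12,\frac1\theta]$ one of the two powers of $\lambda$ has a positive exponent. Keeping only that term and replacing $\lambda$ by $e$, we obtain an integrable bound independent of $\lambda$.

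To prove (ii), let $v(a)=\max_{j\leq m}(a_j+\frac12)_-$. The integrand in $I_\lambda(x)$ is at most $\exp(-\eta|x|^{-\frac12}(e^{v(a)/2}-1))$. This is integrable over $\cA$, because $|a|\leq C(1+v(a))$ there by \eqref{eq:onA}. Since $\cF$ has measure one, by Fubini's theorem and dominated convergence it suffices to show that for each $a\in\cA\setminus\cF$
$$
W_\lambda(\lambda^ax)\to\infty\qquad\text{for a.e.}\ x\ \text{with}\ Z_1(x)<\infty\,.
$$
Such an $a$ is not in $\cP$. If $a_j<-\frac12$ for some $j\leq m$, the first sum in $W_\lambda$ diverges. Otherwise $\ell_i(a)>1$ for some $i$. Then $\ell_i$ is not constant on $\cF$, so $V_i$ is not a leading term and $V_i>0$ a.e. Rescaling the quotients that define $\mu$ and applying Lemma \ref{fibres}(a) to $U_{\lambda,a}u_k$, we see that for a.e.~$x$ and all $\lambda$ in our sequence
$$
\lambda^{-1}\mu(\lambda^ax)\geq\inf\Bigl\{\fk_x[\psi]+\lambda^{\ell_i(a)-1}\int_{\R^n}V_i(x,y)|\psi|^2\,dy:\ \psi\in\cQ_x,\ \|\psi\|=1\Bigr\}\,.
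$$
If $Z_1(x)<\infty$, then $\cQ_x$ is compactly embedded in $L^2(\R^n)$. Were the infimum bounded along a subsequence, compactness and Fatou's lemma would produce a unit vector $\psi$ with $\int V_i(x,y)|\psi|^2\,dy=0$, which is impossible for a.e.~$x$. This proves (ii).

\medskip

For the \emph{lower bound} we allow $\cC=\infty$. We shall show that for every continuous $f\geq0$ on $[0,\infty)$ that vanishes at infinity
\begin{equation}\label{eq:lower}
\liminf_{\lambda\to\infty}\frac{\Tr f(H/\lambda)}{\lambda^\kappa(\ln\lambda)^\nu}\geq\iint_{\R^m\times\R^m}\Tr f(|\xi|^2+K_x)\,\chi(x)\,\frac{dx\,d\xi}{(2\pi)^m}\,.
\end{equation}
With $f(t)=e^{-t}$ and \eqref{eq:Z}, this completes the proof of Theorem \ref{mainheat}. Letting $f$ increase to $\1_{[0,1)}$ gives the lower bound in Theorem \ref{main}, and in particular settles the case $\cC=\infty$.

By \eqref{eq:chi}, $(\ln\lambda)^\nu\int_\cF\chi(\lambda^{-a}x)\,da\leq1$ for a.e.~$x$. We insert this in the trace and conjugate by $U_{\lambda,a}$ to get
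\begin{equation}\label{eq:cells}
\Tr f(H/\lambda)\geq(\ln\lambda)^\nu\int_\cF\Tr\chi^{\frac12}f(H_{\lambda,a})\chi^{\frac12}\,da\,,
\end{equation}
where $H_{\lambda,a}$ is the operator of the form \eqref{eq:scaling}. Fix $a$ in the relative interior of $\cF$. An affine function that is nonnegative on $\cF$ and vanishes at $a$ vanishes on all of $\cF$. Consequently, as $\lambda\to\infty$,
$$
h_j:=\lambda^{-a_j-\frac12}\to0\quad\text{for}\ j\leq m\,,\qquad\epsilon_i:=\lambda^{\ell_i(a)-1}\to0\quad\text{if $V_i$ is not leading}\,.
$$
Note also that $h_1\cdots h_m=\lambda^{-\kappa}$.

Let $g_l$ be the restrictions of $\chi^{\frac12}$ to the cubes of a unit grid, and let $(\phi_k)$ be an orthonormal basis of $L^2(\R^n)$. By Plancherel's theorem, the coherent states
$$
\psi_{\xi,l,k}(x,y)=e^{i\sum_j\xi_jx_j/h_j}\,g_l(x)\,\phi_k(y)
$$
satisfy $\sum_{l,k}\int|\psi_{\xi,l,k}\rangle\langle\psi_{\xi,l,k}|\,\frac{d\xi}{(2\pi)^m}=\lambda^{-\kappa}\chi$. Hence
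\begin{equation}\label{eq:coherent}
\lambda^{-\kappa}\Tr\chi^{\frac12}f(H_{\lambda,a})\chi^{\frac12}=\sum_{l,k}\int_{\R^m}\langle g_l\otimes\phi_k|f(A_{\lambda,\xi})|g_l\otimes\phi_k\rangle\,\frac{d\xi}{(2\pi)^m}\,,
\end{equation}
where $A_{\lambda,\xi}$ is the operator of the form
$$
\sum_{j\leq m}\|(-ih_j\partial_j+\xi_j)u\|^2+\fk[u]+\sum_{V_i\ \text{not leading}}\epsilon_i\int_{\R^d}V_i|u|^2\,dz\,,\qquad u\in\cQ\,.
$$
By Lemma \ref{resolvent} below and Fatou's lemma, the lower limit of \eqref{eq:coherent} is at least
$$
\sum_{l,k}\int_{\R^m}\langle g_l\otimes\phi_k|f(|\xi|^2+K)|g_l\otimes\phi_k\rangle\,\frac{d\xi}{(2\pi)^m}\,.
$$
By Lemma \ref{fibres}(b) this equals the right side of \eqref{eq:lower}. Applying Fatou's lemma once more, in \eqref{eq:cells}, we obtain \eqref{eq:lower}. Only the following lemma is left to prove.

\begin{lemma}\label{resolvent}
For each $\xi\in\R^m$, $f(A_{\lambda,\xi})\to f(|\xi|^2+K)$ strongly as $\lambda\to\infty$.
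\end{lemma}

\begin{proof}
We have $f(A)=\tilde f((A+1)^{-1})$ with $\tilde f(t)=f(t^{-1}-1)$ and $\tilde f(0)=0$, and $\tilde f$ is continuous on $[0,1]$. By polynomial approximation it is enough to prove strong convergence of the resolvents.

Let $g\in L^2(\R^d)$, $w_\lambda=(A_{\lambda,\xi}+1)^{-1}g$ and $p_{\lambda,j}=(-ih_j\partial_j+\xi_j)w_\lambda$. With sums over $i$ restricted to the terms that are not leading,
\begin{equation}\label{eq:energy}
\sum_j\|p_{\lambda,j}\|^2+\fk[w_\lambda]+\sum_i\epsilon_i\int V_i|w_\lambda|^2\,dz+\|w_\lambda\|^2=\langle g|w_\lambda\rangle\leq\|g\|^2\,.
\end{equation}
Thus every sequence $\lambda\to\infty$ has a subsequence along which $w_\lambda\rightharpoonup w$ weakly in $\cQ(K)$. Along it, $p_{\lambda,j}\to\xi_jw$ in the sense of distributions, and hence weakly in $L^2$. For $u\in\cQ$ we have
$$
\sum_j\langle(-ih_j\partial_j+\xi_j)u|p_{\lambda,j}\rangle+\fk[u,w_\lambda]+\sum_i\epsilon_i\int V_i\overline uw_\lambda\,dz+\langle u|w_\lambda\rangle=\langle u|g\rangle\,.
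$$
By \eqref{eq:energy}, the terms containing $\epsilon_i$ are $O(\epsilon_i^{1/2})$. In the limit we obtain $\fk[u,w]+(|\xi|^2+1)\langle u|w\rangle=\langle u|g\rangle$. Since $\cQ$ is dense in $\cQ(K)$, this means that $w=(|\xi|^2+K+1)^{-1}g$.

Finally, the left side of \eqref{eq:energy} converges to $\langle g|w\rangle=|\xi|^2\|w\|^2+\fk[w]+\|w\|^2$. Weak lower semicontinuity of its first two terms gives $\limsup\|w_\lambda\|\leq\|w\|$, so $w_\lambda\to w$ in $L^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%

\section{Separately homogeneous potentials: Proof of Theorem \ref{explicit}}

We apply Theorem \ref{main} with $M=1$ and with $L$ the space of vectors that are constant on each group of variables. Denote the value of $a+\frac12$ on $x^{(j)}$ by $c_j$ and its value on $y$ by $c_0$ (absent if $n=0$). Then $\cP$ is the simplex
$$
c_0,c_1,\ldots,c_r\geq0\,,\qquad\sum_{j=1}^r\alpha_jc_j+\beta c_0\leq1+\frac12\Bigl(\sum_{j=1}^r\alpha_j+\beta\Bigr)=\frac{\frac m2+q}p\,,
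$$
and $\sigma=p\,(\sum_j\alpha_jc_j+\beta c_0)-(p\beta-n)c_0$. So the maximum of $\sigma$ is $\kappa=\frac m2+q$, and
$$
\cF=\Bigl\{c_0=0\,,\ c_j\geq0\,,\ \sum_{j=1}^rm_jc_j=\kappa\Bigr\}\,,\qquad\nu=r-1\,.
$$
The quantum variables are those in $y$. Moreover $\ell_1=1$ on $\cF$, so $V_0=V$ and the positivity assumption is void.

In the coordinates $m_1c_1,\ldots,m_{r-1}c_{r-1}$ the simplex $\cF$ has volume $\kappa^{r-1}/(r-1)!$. With $s_j=|x^{(j)}|^{m_j}$ we may therefore take
$$
\chi(x)=\frac{\kappa^{r-1}}{(r-1)!}\prod_{j<r}\1(1\leq s_j\leq e)\,.
$$
Put $\omega_j=x^{(j)}/|x^{(j)}|$ and $s=s_1\cdots s_r$. Then $V(x,y)=s^{\frac1p}V(\omega,y)$, and Lemma \ref{fibres}(d) together with a dilation in $y$ shows that
\begin{equation}\label{eq:Komega}
K_x\ \text{is unitarily equivalent to}\ s^{\frac1q}K_\omega\quad\text{for a.e.}\ x\,.
\end{equation}
Since $dx=(m_1\cdots m_r)^{-1}\frac{ds_1}{s_1}\cdots\frac{ds_{r-1}}{s_{r-1}}\,ds\,d\omega$, we find
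\begin{align*}
\int_{\R^m}Z_1\chi\,dx&=\frac{\kappa^{r-1}}{(r-1)!\,m_1\cdots m_r}\int_\Sigma\int_0^\infty\Tr e^{-s^{1/q}K_\omega}\,ds\,d\omega\\
&=\frac{\kappa^{r-1}\,\Gamma(q+1)}{(r-1)!\,m_1\cdots m_r}\int_\Sigma\Tr K_\omega^{-q}\,d\omega\,.
\end{align*}
In view of \eqref{eq:Z}, this proves Theorem \ref{explicit}.

\begin{remark}\label{measurable}
Local integrability was used only in \eqref{eq:Komega}. Suppose that $V$ is merely measurable, with values in $[0,\infty]$. Almost every dilation of the $r$ groups is of the form $\lambda^a$ with $a\in\cA$. So by Lemma \ref{fibres}(c) and Fubini's theorem, \eqref{eq:Komega} still holds if we define $K_\omega=s^{-\frac1q}K_x$, where $x^{(j)}=\rho_j\omega_j$ and $(\rho_1,\ldots,\rho_r)$ is a fixed choice of radii outside a null set. With this definition, Theorem \ref{explicit} is true for all such $V$.
\end{remark}

\begin{remark}\label{counter}
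We show that the change of domains is necessary. Let $m=n=2$, and let $\phi,\vartheta\in[0,2\pi)$ be the polar angles of $x$ and $y$. Divide $[0,2\pi)$ into $2^k$ equal intervals, choose in each a subinterval of relative length $2^{-k}$, and let $G_k$ be the union of these subintervals. Set
$$
V(x,y)=|x|\,|y|^2\Bigl(1+\sum_{k\geq1}4^k\,\1_{G_k}(\phi)\,\1_{(0,2^{-k})}(\vartheta)\Bigr)\,.
$$
Then $m/\alpha=2>1=n/\beta$, and $V\in L^s_{\rm loc}$ for all $s<1$. The domain $\cQ$ is dense, since $V$ is locally bounded away from a closed null set. Since $\sum_k|G_k|<\infty$, the function $V(x,\cdot)$ is locally bounded for a.e.~$x$, so there is no ambiguity about the right side of \eqref{eq:cfl}. That side is finite by comparison with the harmonic oscillator in $\R^2$, as $q=4$.

For $w\in H^1(0,2\pi)$, the fundamental theorem of calculus on each of the $2^k$ intervals gives
$$
\int_0^{2\pi}|w|^2\,d\phi\leq2^{k+1}\int_{G_k}|w|^2\,d\phi+C4^{-k}\int_0^{2\pi}|w'|^2\,d\phi\,.
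$$
Let $u\in\cQ$ and $\Omega=\{R^{-1}<|x|,|y|<R\}$. It follows that
$$
2^k\int_{\Omega\cap\{\vartheta<2^{-k}\}}|u|^2\,dz\leq2\cdot4^k\int_{\Omega\cap\{\phi\in G_k,\ \vartheta<2^{-k}\}}|u|^2\,dz+C_R\,2^{-k}\|\nabla u\|^2\,.
$$
The right side tends to zero, being summable in $k$. By Fatou's lemma, for a.e.~$x$ the trace of $u(x,\cdot)$ on the ray $\{\vartheta=0\}$ vanishes. The same is then true of all functions in $\cQ_x$. But the ground state of the usual operator $-\Delta_y+V(x,y)$ is simple, continuous and strictly positive, so it is not in $\cQ_x$. By the min-max principle, $Z_1(x)<\Tr e^{-(-\Delta_y+V(x,y))}$ for a.e.~$x$. Theorem \ref{main} and the computation above now show that the limit in \eqref{eq:cfl} exists and is strictly smaller than the right side of \eqref{eq:cfl}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%

\section{Sums of monomials: Proof of Theorem \ref{finite}}\label{sec:finite}

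Suppose first that $\cP$ is unbounded. This part of the argument uses only \eqref{eq:hom} and $\cQ\neq\{0\}$. There is a $0\neq b\in L$ with $b_j\geq0$ and $\ell_i(b)\leq0$ for all $i,j$. Let $0\neq u\in\cQ$. By \eqref{eq:scaling}, the functions $U_{\lambda,b}^{-1}u$ have bounded energy as $\lambda\to\infty$. They have constant norm and, since $\sum_jb_j>0$, they tend weakly to zero. So the spectrum of $H$ is not discrete.

Now let $\cP$ be bounded. Theorems \ref{main} and \ref{mainheat} apply, and we know that $\cC>0$. It therefore suffices to prove that
\begin{equation}\label{eq:crude}
\Tr e^{-H/\lambda}\leq C\lambda^\kappa(\ln\lambda)^\nu\qquad\text{for}\ \lambda\geq e\,.
\end{equation}
By \eqref{eq:hardy},
$$
\lambda^{-1}H\geq-\tfrac12\lambda^{-1}\Delta+\lambda^{-1}V+c\sum_{l=1}^k(\lambda^{\frac12}|z^{(l)}|)^{-\frac12}-C\,.
$$
We apply Lemma \ref{gt} in all $d$ variables, use $\inf F_i>0$, and write $|z^{(l)}|=\lambda^{a^{(l)}}$, where $a^{(l)}$ is the value of $a\in L$ on the $l$-th group. Let
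$$
v(a)=\max\Bigl\{0,\ \max_i(\ell_i(a)-1),\ \max_j(-a_j-\tfrac12)\Bigr\}\,.
$$
Keeping only the largest term of the potential, we obtain, for any $\Lambda>0$,
$$
\Tr e^{-H/\lambda}\leq C(\ln\lambda)^k\int_L\lambda^{\sigma(a)}e^{-c(\lambda^{v(a)/2}-1)}\,da\leq C_\Lambda(\ln\lambda)^k\int_L\lambda^{\sigma(a)-\Lambda v(a)}\,da\,.
$$

Hoffman's bound \cite{Ho} says that the distance of a point from a nonempty polyhedron is at most a constant times the largest violation of the defining inequalities. Applied to $\cP$ and to $\cF=\cP\cap\{\sigma\geq\kappa\}$, it gives
$$
(\sigma(a)-\kappa)_+\leq C_1v(a)\,,\qquad\dist(a,\cF)\leq C_2\bigl(v(a)+(\kappa-\sigma(a))_+\bigr)\,.
$$
With $\Lambda=C_1+1$ it follows that $\sigma(a)-\Lambda v(a)\leq\kappa-C_2^{-1}\dist(a,\cF)$. Since $\cF$ is a compact subset of a $\nu$-dimensional affine subspace of the $k$-dimensional space $L$,
$$
\int_L\lambda^{-\dist(a,\cF)/C_2}\,da\leq C(\ln\lambda)^{\nu-k}\,.
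$$
This proves \eqref{eq:crude} and hence Theorem \ref{finite}.

%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
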